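# The $n$-Darboux lemma at singular points of $n$-Poisson and $n$-Jacobi manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic $n$-Poisson and $n$-Jacobi structures, $n\ge3$, are studied near their zeros.

It is proved that an $n$-Poisson structure with non-zero 1-jet is a pull-back of a vector field, in any dimension and with no condition on its linear part. An $n$-Jacobi structure with non-zero 1-jet is conformally a pull-back of a binary Jacobi structure.

At a zero of arbitrary order $q$ a weaker reduction is obtained. The corresponding pull-back theorem is shown to hold exactly when $q\le1$ or $q\ge n$. A conjecture of Dufour and Zhitomirskii on integrable 1-forms with non-zero 2-jet is disproved.

*Keywords: $n$-Poisson (Nambu) bracket, $n$-Jacobi manifold, integrable form, singular point, $L^2$ extension.*

## 1 Introduction

The $n$-ary brackets of Nambu were given an axiomatic form by Filippov [Fi] and Takhtajan [Ta]. For $n\ge3$ they are very rigid: near a point where it does not vanish, an $n$-Poisson structure is $\partial_1\wedge\dots\wedge\partial_n$ in suitable coordinates. This *$n$-Darboux lemma* is due to Alekseevsky and Guha [AG], Gautheron [Ga], Nakanishi [Na], and Marmo, Vilasi and Vinogradov [MVV]. The last paper also gives the local form of $n$-Jacobi structures at regular points. The foliations of these structures were studied further in [MiM].

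Much less is known at a zero of the structure. Let $m$ be the dimension of the manifold and put $p=m-n$. To our knowledge, the available descriptions of zeros of order one cover three cases.

- The modular tensor does not vanish (Kupka [Ku], de Medeiros [Me]).
- The linear part is nondegenerate (Dufour and Zung [DZu], Zung [Zu]; see [Ze] for recent smooth results).
- The codimension is $p=1$ (Dufour and Zhitomirskii [DZh] formally, Loray [Lo] analytically).

In this paper all these restrictions are removed, for real or complex analytic structures. Call a bracket a *pull-back from dimension $d$* if
$$df_1\wedge\dots\wedge df_n\wedge\Phi^*\omega_0=\{f_1,\dots,f_n\}\,\mu ,\tag{1}$$
where $\mu$ is a volume form, $\Phi$ is a map to a $d$-dimensional space and $\omega_0$ is an integrable $p$-form there. The $n$-Darboux lemma gives (1) with $d=p$. Its natural extension is the following statement.

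> $(D_q)$ Near a zero of order $q$, every analytic $n$-Poisson structure is a pull-back from dimension at most $p+q$.

For $p=1$, Dufour and Zhitomirskii [DZh] conjectured $(D_2)$ and asked whether $(D_q)$ holds for all $q$. Our main result is $(D_1)$ for every $p$ (theorem 3), together with its $n$-Jacobi analogue (theorem 4). We also show that $(D_q)$ fails whenever $2\le q<n$, and that the conjecture of [DZh] is false.

The paper is arranged as follows.

Sect. 2 recalls the passage from $n$-vectors to integrable forms.

In sect. 3 the factorization theorem of Mattei and Moussu [MM] is extended to functions depending on parameters (theorem 1). This is the main new ingredient. The difficulty is that the functions may become constant for special values of the parameters, as $z_1y_1+z_2y_2$ does. It is overcome by $L^2$ extension.

In sect. 4 Loray's preparation theorem is carried over to any codimension. It gives a weak form of $(D_q)$ that is valid at every singular point (theorem 2).

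The $n$-Darboux lemma at zeros of order one is proved in sect. 5 for $n$-Poisson structures and in sect. 6 for $n$-Jacobi ones.

Sect. 7 contains the counterexamples (theorems 5 and 6). It also shows that theorem 3 has no $C^\infty$ version.

## 2 $n$-Poisson structures and integrable forms

Let $\mathbf K=\mathbf R$ or $\mathbf C$. Except in example 1, all objects are germs of $\mathbf K$-analytic objects at the origin, and real ones are complexified when needed. A *unit* is a function that does not vanish at the origin.

A $p$-form $\omega$ on $\mathbf K^m$ is *integrable* if, near each point where it is non-zero, it equals $g\,dz_1\wedge\dots\wedge dz_p$ in suitable coordinates. Equivalently,
$$\imath_A\omega\wedge\omega=0,\qquad \imath_A\omega\wedge d\omega=0$$
for all $(p-1)$-vectors $A$. These identities pass to the complexification, and it is enough to test them on a dense set. In particular $d\omega$ is integrable if $\omega$ is.

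Given a volume form $\mu$, the form $\omega$ *dual* to an $n$-vector $P$ is defined by
$$df_1\wedge\dots\wedge df_n\wedge\omega=P(df_1,\dots,df_n)\,\mu .$$
For $n\ge3$, the $n$-vector $P$ is $n$-Poisson iff $\omega$ is integrable [DZu, Proposition 2.1]. For $n=2$, integrable forms correspond to Poisson structures of rank at most 2. Changing $\mu$ multiplies $\omega$ by a unit. So (1) says that $\omega=u\,\Phi^*\omega_0$ with $u$ a unit, and every such formula defines an $n$-Poisson structure.

Let $p\ge1$. The *order* $q$ of $\omega\ne0$ is the degree of its lowest homogeneous part $\omega_q$. Call $\omega$ *radial* if $\imath_E\omega_q=0$, where $E$ is the Euler field.

**Lemma 1.** *Let $\omega$ be integrable.*

1. *$\ker d\omega\subset\ker\omega$ wherever both forms are non-zero.*
2. *If $\omega$ is radial of order $q$, then $d\omega$ is non-radial of order $q-1$.*
3. *(Kupka, de Medeiros) If $d\omega(0)\neq0$, then $\omega$ is the pull-back of a $p$-form by a submersion onto $\mathbf K^{p+1}$.*

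*Proof.* The first assertion is clear from the local form of $\omega$. The second follows from $(p+q)\omega_q=L_E\omega_q=\imath_Ed\omega_q$. In the third, $\ker d\omega$ is a regular foliation of codimension $p+1$. A field $V$ tangent to it satisfies $\imath_V\omega=0$ by continuity, and hence $L_V\omega=0$. ▷

## 3 Factorization with parameters

Let $y\in\mathbf K^n$ be variables and $z\in\mathbf K^k$ parameters, and let $d_y$ be the differential in $y$. Fix $g\in\mathbf K\{y,z\}$ with $d_yg\ne0$ and put
$$R=\{\varphi\in\mathbf K\{y,z\}:\ d_y\varphi\wedge d_yg=0\}.$$
We shall show that $R$ is generated by $z$ and one more function. For $k=0$ this is the theorem of [MM]. Adding a dummy parameter if necessary, we assume $k\ge1$. Until the end of the proof of theorem 1 we take $\mathbf K=\mathbf C$.

Four known facts will be used.

**(F1)** (Cartan–Thullen, Oka) The Riemann domain of existence of a germ of a holomorphic map into $\mathbf C^N$, over a Stein open subset of $\mathbf C^{k+1}$, is Stein.

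**(F2)** (Ohsawa–Takegoshi extension, in the form [GZ, Theorem 1.1]) Let $\mathcal X$ be Stein and let $\zeta$ be holomorphic with $d\zeta\neq0$ on $T=\{\zeta=0\}$. Let $\psi$ be plurisubharmonic with $\psi+\log|\zeta|^2\le0$. If $f$ is a holomorphic form of top degree on $T$ with $\int_Te^{-\psi}|f|^2<\infty$, then some square integrable holomorphic form of top degree on $\mathcal X$ equals $d\zeta\wedge f$ along $T$.

**(F3)** (Gabrielov; see [BM, Theorem 3.14]) The fibres of an analytic map on a compact semianalytic set have a bounded number of connected components.

**(F4)** [EH] Let $\Psi:(\mathbf C^a,0)\to(\mathbf C^b,0)$ have generic rank $b$. If $G$ is a formal series and $G\circ\Psi$ converges, then $G$ converges.

Choose linear coordinates $y$ so that $\partial g/\partial y_1$ is not identically zero on $L=\{y_2=\dots=y_n=0\}$. Put $\tau=y_1$ and write $\bar\varphi(\tau,z)$ for the restriction of $\varphi$ to $L$.

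*Restriction is injective on $R$.* Indeed, near a point of $L$ where $\partial g/\partial y_1\neq0$, each $\varphi\in R$ is a function of $(g,z)$, and $(g,z)$ are coordinates on $L$.

Put $\mathcal O=\mathbf C\{z\}\subset R$ and let $\mathcal K$ be its fraction field. A non-zero element of the fraction field of $R$ restricts to an element of $\mathcal K((\tau))$. The $\tau$-orders so obtained form a group $e\mathbf Z$ with $e\ge1$. Choose $\sigma=\sigma_1/\sigma_2$, with $\sigma_1,\sigma_2\in R$, such that
$$\bar\sigma=\tau^e+\text{higher terms}.$$
Subtracting leading terms one at a time, we see that $\bar\varphi\in\mathcal K[[\bar\sigma]]$ for every $\varphi\in R$. Define ideals of $\mathcal O$ by
$$I_j=\{a\in\mathcal O:\ \bar\varphi=a\,\tau^{ej}+O(\tau^{ej+1})\text{ for some }\varphi\in R\}.$$

The next lemma is the key step. It compares $I_j$ with $I_1$ in the manner of multiplier ideals; cf. [DEL].

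**Lemma 2.** *Let $j\ge1$, and let $a_1,\dots,a_N\in I_j$ be not all zero. If $b\in\mathcal O$ and $|b|^2(\sum|a_i|^2)^{-1/j}$ is integrable near $0$, then $b\in I_1$.*

*Proof.* Let $\varphi_i\in R$ correspond to $a_i$, and let $\delta\in\mathcal O$ be the leading coefficient of $\bar\sigma_2$. Choose polydiscs $U\subset\mathbf C^n$ and $V\subset\mathbf C^k$ such that:

- all these germs converge near the closure of $U\times V$;
- $\sum|\varphi_i|^2<1$ on $U\times V$;
- the given function is integrable on $V$.

Put $V^\circ=V\setminus\{\delta=0\}$.

*A Stein manifold.* Near $\{0\}\times V^\circ$ the function $\bar\sigma^{1/e}$ is a holomorphic coordinate in $\tau$. The expansion of $\bar\varphi_i$ in this coordinate contains only powers of $\bar\sigma$. Hence $\bar\varphi_i=\Gamma_i(\bar\sigma,z)$, where
$$\Gamma_i(\zeta,z)=a_i(z)\zeta^j+O(\zeta^{j+1})$$
is holomorphic near $\{0\}\times V^\circ$.

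Let $\mathcal X$ be the domain of existence of $\Gamma=(\Gamma_1,\dots,\Gamma_N)$ over $\mathbf C\times V^\circ$. It is the component containing $\Gamma$ of the space of germs of holomorphic maps to $\mathbf C^N$, and $(\zeta,z)$ are local coordinates on it. The germs of $\Gamma$ at the points $(0,z)$ form a connected component $T\cong V^\circ$ of $\{\zeta=0\}$.

Remove from $\mathcal X$ the other components of $\{\zeta=0\}$ and the set $\{\sum|\Gamma_i|^2\ge1\}$. By (F1) the remaining manifold $\mathcal X'$ is Stein. The functions $\Gamma_i/\zeta^j$ are holomorphic on it, so
$$\psi=\tfrac1j\log\sum|\Gamma_i/\zeta^j|^2$$
is plurisubharmonic. Also $\psi+\log|\zeta|^2<0$, and $e^{-\psi}=(\sum|a_i|^2)^{-1/j}$ on $T$. By (F2) there is a holomorphic function $u$ on $\mathcal X'$ that equals $b$ on $T$ and is square integrable for the Lebesgue measure in $(\zeta,z)$.

*Return to $U\times V$.* Let $D\subset U\times V$ be the hypersurface
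$$\delta\,\sigma_1\sigma_2\,(\sigma_2\,\partial_{y_1}\sigma_1-\sigma_1\,\partial_{y_1}\sigma_2)=0 .$$
Off $D$ the map $(\sigma,z)$ is a submersion, and $(\varphi_1,\dots,\varphi_N)$ is locally a function of $(\sigma,z)$. Taking the germ of this function defines a holomorphic map $\kappa$ from the complement of $D$ to the space of germs.

At points of $L$ with $z\in V^\circ$ and small $\tau\neq0$, this germ is a germ of $\Gamma$. The complement of $D$ is connected, so $\kappa$ takes values in $\mathcal X$. It takes values in $\mathcal X'$ because $\sigma\ne0$ and $\sum|\varphi_i|^2<1$.

Put
$$\beta=(u\circ\kappa)\,d_y\sigma=\sum\beta_i\,dy_i .$$
This form is $d_y$-closed, since $u\circ\kappa$ is locally a function of $(\sigma,z)$.

Fix $i$ and the variables $y_l$, $l\ne i$. The map $(y_i,z)\mapsto\kappa$ has Jacobian $\partial\sigma/\partial y_i$. Apply (F3) to the set $\{c_0\sigma_1=c_1\sigma_2\}$ in $\overline{U\times V}\times\mathbf P^1$, projected by forgetting $y_i$. It follows that the number of regular preimages of any point is at most a constant $M$, independent of the fixed variables. Therefore
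$$\int|\beta_i|^2\,dy_i\,dz\le M\int_{\mathcal X'}|u|^2 ,$$
with Lebesgue measures understood. So $\beta$ is square integrable on $U\times V$, and it extends holomorphically across $D$.

Let $F$ be the $d_y$-primitive of $\beta$ that vanishes at $y=0$. Then $F\in R$. For $z\in V^\circ$ and small $\tau$ we have $\partial_\tau\bar F=u(\bar\sigma,z)\,\partial_\tau\bar\sigma$, where $u$ is read near $T$. Thus $\bar F=b\,\tau^e+\dots$, and $b\in I_1$. ▷

**Lemma 3.** *The ideal $I_1$ is generated by one element $\lambda\neq0$, and $I_j\subset(\lambda^j)$ for all $j$.*

*Proof.* Suppose that $a\in\mathcal O$ vanishes at $0$ and has finite order $\nu$ on the $z_1$-axis. On a small polydisc, $|a|<1$ and $a$ takes each value at most $\nu$ times on each line parallel to that axis. Hence, for any $\chi\ge0$,
$$\int\chi(a)\,|\partial_1a|^2\,dz_1\le\nu\int_{|\zeta|<1}\chi(\zeta)\,d\zeta .\tag{2}$$

Some $I_j$ with $j\geq 1$ contains an element $a\ne0$, because $g-g(0,z)\in R$. Lemma 2 with $b=a$ shows that $I_1\neq0$. Write $I_1=\lambda J$, where the elements of $J$ have no common factor.

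Suppose $J\ne\mathcal O$. Take $a\in J$ of least multiplicity $\nu\ge1$, and choose linear coordinates in which $a$ has order $\nu$ on the $z_1$-axis. Take $a'\in J$ coprime to $a$. The ideal $(a,a')$ contains a non-zero resultant $\rho(z_2,\dots,z_k)$, so
$$|a|^2+|a'|^2\ge c\,(|a|^2+|\rho|^2)$$
with $c>0$. By (2),
$$\int\frac{|\partial_1a|^2}{|a|^2+|\rho|^2}\,dz_1\le\nu\pi\log(1+|\rho|^{-2}),$$
and the right side is locally integrable. Lemma 2, with $j=1$ and the elements $\lambda a$, $\lambda a'$, gives $\lambda\,\partial_1a\in I_1$. So $J$ contains $\partial_1a$, which has multiplicity $\nu-1$. This contradiction shows that $I_1=(\lambda)$.

Now let $0\ne a\in I_j$ and let $f$ be a prime of $\mathcal O$. Write $a=f^la'$ with $f\nmid a'$. Choose linear coordinates in which the order of $f$ on the $z_1$-axis equals its multiplicity. Then $f\nmid\partial_1f$. Put
$$b=f^{\lfloor l/j\rfloor}a'\,\partial_1f .$$
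Then $|b|^2|a|^{-2/j}$ is bounded by a constant times $|\partial_1f|^2|f|^{-2\theta}$, where $\theta<1$ is the fractional part of $l/j$. This is integrable by (2), so $\lambda$ divides $b$. Hence $f$ occurs in $\lambda$ at most $l/j$ times. Since $f$ was arbitrary, $\lambda^j$ divides $a$. ▷

**Theorem 1.** *For $\mathbf K=\mathbf R$ or $\mathbf C$ there is $F\in R$, with $F(0,z)=0$, such that*
$$R=\{G(F,z):\ G\in\mathbf K\{v,z\}\}.$$

*Proof.* Take $F\in R$ with $\bar F=\lambda\tau^e+\dots$. Then $F(0,z)=0$. Let $\varphi\in R$. Since $I_j\subset(\lambda^j)$, we can choose $G_0,G_1,\ldots\in\mathcal O$ successively so that $\varphi-\sum_{l<j}G_lF^l$ has $\tau$-order at least $ej$ on $L$. Then $\bar\varphi=G(\bar F,z)$ for the formal series $G=\sum G_jv^j$.

The map $(\bar F,z)$ has generic rank $k+1$, so $G$ converges by (F4). The difference $\varphi-G(F,z)$ belongs to $R$ and vanishes on $L$, so it is zero.

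If $g$ is real, choose $L$ real. Then $I_1$ is invariant under conjugation, and it is generated by the real or the imaginary part of $\lambda$. So $\lambda$ can be taken real, and $F$ can be replaced by its real part. For real $\varphi$ the series $G$ is then real. ▷

## 4 Preparation at a zero of any order

In this section $\omega$ is an integrable $p$-form on $\mathbf K^{n+p}$ with $n,p\ge1$. Coordinates are written $(y,z)$, with $y\in\mathbf K^n$, $z=(z',w)\in\mathbf K^p$ and $w=z_p$.

For $p=1$ the following proposition is essentially Loray's theorem [Lo]. The idea of continuing the foliation to $w=\infty$ by means of first integrals on an annulus is his. We use the implicit function theorem in place of his gluing construction.

**Proposition 1.** *Let $\omega$ be non-radial of order $q\ge1$. In suitable coordinates*
$$\omega=u\,Q\,(dz_1-A_1)\wedge\dots\wedge(dz_p-A_p),\qquad A_a=\sum_iA_{ai}\,dy_i ,\tag{3}$$
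*where $u$ is a unit and $Q$ is a Weierstrass polynomial of degree $q$ in $w$. Moreover:*

1. *$Q$ times any minor of $A=(A_{ai})$ is analytic;*
2. *$QA$ is a polynomial in $w$ of degree less than $q$;*
3. *there is a $\mathbf K^p$-valued series $h=\sum_{j\ge1}h_j(y,z')w^{-j}$, with analytic coefficients, such that*
$$(1+\partial h/\partial z)\,A=-d_yh\tag{4}$$
*as series in $1/w$.*

*Proof.* As $\imath_E\omega_q\ne0$, there are vectors $e_1,\dots,e_p$ such that $\omega_q$, taken at the point $e_p$, is non-zero on $(e_1,\dots,e_p)$. Use linear coordinates with $\partial/\partial z_a=e_a$. Then the coefficient $f$ of $dz_1\wedge\dots\wedge dz_p$ in $\omega$ has order $q$ on the $w$-axis.

Where $f\ne0$, decomposability gives $\omega=f\bigwedge(dz_a-A_a)$. Up to sign, the products of $f$ with the minors of $A$ are the coefficients of $\omega$.

Choose small $0<r_1<r_2$ such that $f(0,0,w)\ne0$ for $0<|w|\le r_2$. Near the annulus
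$$\{y=0,\ z'=0,\ r_1\le|w|\le r_2\}$$
the leaves are graphs over $y$. Projection along them to $\{y=0\}$ is a holomorphic $\mathbf C^p$-valued map $H(y,z)$. Its fibres are the leaves, and $H(0,z)=z$.

Let $\mathcal B$ be the Banach algebra of series $\sum c_{\alpha j}z'^\alpha w^j$, $j\in\mathbf Z$, with norm
$$\sum|c_{\alpha j}|\,\rho^{|\alpha|}\max(r_1^j,r_2^j).$$
Let $\pi_+$ be the projection onto the subalgebra $\mathcal B_+$ of series with $j\geq0$.

For small $\rho$, the map $H$ is bounded on a neighbourhood of $\{y=0,\ |z'_a|\le\rho,\ r_1\le|w|\le r_2\}$. Apply Cauchy's estimates to the Taylor expansion of $H(y,z+\xi)$ in $(y,\xi)$. They show that $(y,\xi)\mapsto H(y,z+\xi)$ is a holomorphic map from a neighbourhood of $0$ in $\mathbf C^n\times\mathcal B_+^p$ to $\mathcal B^p$. At $y=0$ it equals $z+\xi$. By the implicit function theorem there is a unique small holomorphic $\xi(y)$ with
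$$\xi(0)=0,\qquad \pi_+H(y,z+\xi(y))=z .$$
If $\omega$ is real, uniqueness makes $\xi$ real.

Fix $r_1<r''<r'<r_2$. The map $(y,z)\mapsto(y,z+\xi(y))$ is the identity on $\{y=0\}$. So it is a change of coordinates near the disc $\{y=0,\ z'=0,\ |w|\le r'\}$, and it does not alter $f$ on that disc.

In the new coordinates $H=z+h$, where $h$ contains only negative powers of $w$. Thus $h$ is holomorphic for $|w|>r_1$, and it vanishes at $w=\infty$ and at $y=0$. Since $H$ is constant on the leaves, (4) holds on the annulus.

For small $(y,z')$ the matrix $1+\partial h/\partial z$ is invertible on $|w|\ge r''$. So (4) continues $A$ holomorphically to $|w|>r''$, with a zero at infinity. Write $f=uQ$ on $|w|<r'$ by the Weierstrass theorem. Then $QA$ is entire in $w$ and is $O(w^{q-1})$. ▷

**Theorem 2.** *Let an analytic $n$-Poisson structure, $n\ge3$, have a zero of order $q$. Then there is an analytic map*
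$$\Phi=(F_1,\dots,F_r,z_1,\dots,z_p),\qquad r\le q,$$
*of generic rank $p+r$, whose fibres are tangent to the Hamiltonian leaves at generic points. The functions $z_a$ are part of a coordinate system.*

*Proof.* We prove this for any integrable form $\omega$. For $q=0$ it is the definition of integrability. If $\omega$ is radial, lemma 1 reduces the assertion to the non-radial $(p+1)$-form $d\omega$, of order $q-1$. So we may assume (3).

Fix $(y,z')$ and a root $w_0$ of $Q$ of multiplicity $l$. Put $A$ into Smith normal form over $\mathbf C[[w-w_0]]$. The sum of the pole orders of the diagonal entries is the greatest pole order of a minor, so it is at most $l$. Hence the constant vectors $\eta\in\mathbf C^n$ for which $A\eta$ is regular at $w_0$ form a subspace of codimension at most $l$.

If $A\eta$ is regular at all roots of $Q$, it is zero, since it vanishes at infinity. So $\{\eta:A\eta\equiv0\}$ has codimension at most $q$. By (4) this space is the common kernel of the $y$-differentials of the components of the $h_j$.

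Choose among these components a maximal family $F_1,\dots,F_r$ with generically independent $y$-differentials. Then $r\le q$. At a generic point, a vector in $\ker d\Phi$ is annihilated by every $dz_a-A_a$. ▷

## 5 The $n$-Darboux lemma at zeros of order one

We can now prove the main result on $n$-Poisson structures. On $\mathbf K^{p+1}$ we use coordinates $(v,z_1,\dots,z_p)$ and put $\mathrm{vol}=dv\wedge dz_1\wedge\dots\wedge dz_p$.

**Theorem 3.** *Let $\omega$ be an analytic integrable $p$-form on $\mathbf K^m$, $1\le p<m$, with non-zero 1-jet at the origin. Then*
$$\omega=u\,\Phi^*(\imath_X\mathrm{vol}),\qquad\Phi=(F,z_1,\dots,z_p),\tag{5}$$
*where $u$ is a unit and $X$ is a vector field on $\mathbf K^{p+1}$. The map $\Phi$ has generic rank $p+1$, and the $z_a$ are part of a coordinate system.*

*Consequently, for $n\geq 3$ the analytic $n$-Poisson brackets with non-zero 1-jet are exactly those brackets*
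$$\{f_1,\dots,f_n\}=\frac{df_1\wedge\dots\wedge df_n\wedge\Phi^*(\imath_X\mathrm{vol})}{\mu}$$
*whose 1-jet is non-zero.*

*Proof.* If $\omega(0)\ne0$, take $X=\partial_v$ and a further coordinate as $F$. If $\omega$ is radial of order 1, apply lemma 1. In both cases $\Phi$ is a submersion.

In the remaining case apply proposition 1 with $q=1$. Then $Q=w+B(y,z')$, and $QA$ does not depend on $w$. Put $C=-h_1$. Comparing the coefficients of $w^{-1}$ and $w^{-2}$ in (4), we find
$$A_a=\frac{d_yC_a}{w+B},\qquad d_yh_{2,a}=B\,d_yC_a+\sum_{c<p}\frac{\partial C_a}{\partial z_c}\,d_yC_c .\tag{6}$$

The form $QA_a\wedge A_c=d_yC_a\wedge d_yC_c/(w+B)$ is analytic, and its numerator does not depend on $w$. Hence
$$d_yC_a\wedge d_yC_c=0 .$$
So (3) becomes
$$\omega/u=(w+B)\,dz_1\wedge\dots\wedge dz_p-\sum_adz_1\wedge\dots\wedge d_yC_a\wedge\dots\wedge dz_p ,\tag{7}$$
with $d_yC_a$ in the $a$-th place.

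Suppose first that some $d_yC_a$ is non-zero. Apply theorem 1 to $g=C_a$, with parameters $z'$. All the $C_c$ belong to $R$, and by (6) so do all the $h_{2,c}$. Write $C_c=G_c(F,z')$ and $b_c=\partial G_c/\partial v$. Below, $b_c$ and the derivatives of $G_c$ are evaluated at $(F,z')$. Put
$$B_0=B+\sum_{c<p}b_c\,\frac{\partial F}{\partial z_c}.\tag{8}$$
The second formula in (6) now reads
$$d_yh_{2,a}=\Big(b_aB_0+\sum_{c<p}b_c\frac{\partial G_a}{\partial z_c}\Big)\,d_yF .$$
Since $h_{2,a}$ is a function of $(F,z')$, so is the expression in brackets. Hence $b_aB_0\in R$. As $0\ne b_a\in R$, it follows that $d_yB_0\wedge d_yg=0$. Therefore $B_0=b_0(F,z')$ for an analytic germ $b_0$.

If all the $d_yC_a$ vanish, apply theorem 1 to $g=B$, or to $g=y_1$ when $d_yB=0$. Put $b_1=\dots=b_p=0$. Again $B_0=B=b_0(F,z')$.

In both cases put
$$X=(w+b_0(v,z'))\,\partial_v+\sum_{a=1}^pb_a(v,z')\,\partial_{z_a}.\tag{9}$$
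Then
$$\imath_X\mathrm{vol}=(w+b_0)\,dz_1\wedge\dots\wedge dz_p-\sum_ab_a\,dz_1\wedge\dots\wedge dv\wedge\dots\wedge dz_p .$$
Substitute $v=F(y,z')$, and use (8) and $b_a\,d_yF=d_yC_a$. The result is the right side of (7). ▷

**Corollary 1.** *Let $P$ be an analytic $n$-Poisson structure, $n\ge3$, with non-zero 1-jet. Then at least one of the following holds.*

1. *There are analytic Casimir functions $H_1,\dots,H_p$ and a unit $u$ such that*
$$\{f_1,\dots,f_n\}=u\,\frac{\partial(f_1,\dots,f_n,H_1,\dots,H_p)}{\partial(x_1,\dots,x_m)} .$$
2. *In suitable coordinates $P=\partial_1\wedge\dots\wedge\partial_{n-1}\wedge X$, where $X$ is a vector field in the remaining $p+1$ variables.*
3. *$P(0)=0$, and the linear part of $P$ is $x_{n+1}\,\partial_1\wedge\dots\wedge\partial_n$ in suitable coordinates.*

*Proof.* If $X(0)\ne0$, straighten $X$ and pull back its $p$ first integrals. This gives 1.

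If $\Phi$ is a submersion, then $P$ is a unit times the $n$-vector in 2. The unit is removed by a change of $x_1$.

Otherwise $X(0)=0$ and $dF(0)=0$. The linear part of (5) is then $\ell(z)\,dz_1\wedge\dots\wedge dz_p$, with $\ell$ linear and non-zero. ▷

**Remark 1.** For $m=n+1$, the linear structure in 3 is the algebra called $B(n)$ in [MVV]. Thus, up to a trivial direct summand, this is the only linear part for which functional determinants and suspended vector fields may fail to suffice.

## 6 $n$-Jacobi structures

An $n$-Jacobi structure has the canonical decomposition $\Delta=\nabla+s(\Box)$, where $\nabla$ is an $n$-vector, $\Box$ is an $(n-1)$-vector, and
$$s(\Box)(f_1,\dots,f_n)=\sum_i(-1)^{i-1}f_i\,\Box(f_1,\dots,\widehat{f_i},\dots,f_n).$$
Let $n\ge3$ and $p=m-n\geq0$. Denote by $\omega$ and $\omega'$ the forms dual to $\nabla$ and $\Box$. Their degrees are $p$ and $p+1$.

We use the following consequence of [MVV, sect. 5, Theorem 2 and its proof]. The arguments there are local and apply equally to holomorphic germs.

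**(J)** The form $\omega'$ is integrable. If $\Box\not\equiv0$, then near a generic point $\nabla=Z\wedge\Box$, where the vector field $Z$ preserves the foliation of $\Box$. Conversely, any such pair defines an $n$-Jacobi structure.

A *conformal change* by a unit $a$ replaces $\Delta$ by $a^{-1}\Delta(af_1,\dots,af_n)$. Putting $f_1=1$, we see that it replaces $\Box$ by $a^{n-1}\Box+a^{n-2}\,\imath_{da}\nabla$.

**Theorem 4.** *Let $\Delta$ be an analytic $n$-Jacobi structure, $n\ge3$, with non-zero 1-jet at the origin. After a conformal change, and for a suitable volume form,*
$$\omega=\Phi^*(\imath_\Pi\mathrm{vol}),\qquad\omega'=\Phi^*(\imath_X\mathrm{vol}),\qquad\Phi=(F,z_1,\dots,z_{p+1}).$$
*Here $(\Pi,X)$ is a binary Jacobi structure on $\mathbf K^{p+2}$ with $X\not\equiv0$ and $X\wedge\Pi=0$. The map $\Phi$ has generic rank $p+2$, and the $z_a$ are part of a coordinate system. Conversely, all such data define $n$-Jacobi structures.*

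*Proof.* Suppose that the 1-jet of $\Box$ is zero. Then the 1-jet of $\imath_{d\ell}\nabla$ is non-zero for some coordinate $\ell$, and we make the conformal change $a=e^\ell$. So we may assume that $\omega'$ has non-zero 1-jet. By theorem 3, $\omega'=\Phi^*(\imath_X\mathrm{vol})$ for a suitable volume form.

Near a generic point $\omega=\pm\imath_Z\omega'$. Let $V$ be a local field tangent to the fibres of $\Phi$. Then $\imath_V\omega'=0$ and $L_V\omega'=0$, and $[V,Z]$ is tangent to the foliation of $\omega'$. Therefore
$$\imath_V\omega=0,\qquad L_V\omega=\pm\imath_{[V,Z]}\omega'=0 .$$
If $\Phi$ is a submersion at the origin, it follows that $\omega$ is a pull-back by $\Phi$.

Otherwise we are in the situation (7)–(9), with $p+1$ in place of $p$. Let $\theta_{\alpha\beta}$ be the product of the forms $dF,dz_1,\dots,dz_{p+1}$, numbered from $0$ to $p+1$, with the factors $\alpha$ and $\beta$ omitted. By the last display,
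$$\omega=\sum_{\alpha<\beta}\pi_{\alpha\beta}\,\theta_{\alpha\beta},$$
where the $\pi_{\alpha\beta}$ are meromorphic and $d_y\pi_{\alpha\beta}\wedge d_yF=0$.

We claim that these coefficients are analytic. Modulo fields tangent to the foliation, we may write $Z=\sum Z_a\partial_{z_a}$. By (7), the functions $(w+B)Z_a$ are coefficients of $\omega$ up to sign, so they are analytic. For $1\le a<c$ we have
$$\pi_{ac}=\pm(Z_ab_c-Z_cb_a),$$
so $(w+B)\pi_{ac}$ is analytic.

On the other hand, $\pi_{ac}\,\partial F/\partial y_i$ is also a coefficient of $\omega$ up to sign. Choose $i$ with $\partial F/\partial y_i\neq0$. This derivative does not depend on $w$, so it is coprime to $w+B$. Hence $\pi_{ac}$ is analytic. Subtracting these terms from $\omega$ shows that the $\pi_{0a}$ are analytic too.

Each coefficient of the expansion of $\pi_{\alpha\beta}$ in powers of $w$ is a function of $(F,z')$, by theorem 1. So $\pi_{\alpha\beta}$ is a formal series in $(F,z)$, and this series converges by (F4). Thus in all cases $\omega=\Phi^*(\imath_\Pi\mathrm{vol})$ for an analytic bivector $\Pi$.

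Near the image of a generic point, $\Pi=Z_0\wedge X$, where $\pm Z_0$ is the projection of $Z$ modulo $X$. This field preserves the foliation of $X$. Hence
$$X\wedge\Pi=0,\qquad[X,\Pi]=0,\qquad[\Pi,\Pi]=0 .$$
By analyticity these identities hold everywhere, so $(\Pi,X)$ is a Jacobi structure.

Conversely, the first two identities give $\Pi=Z_0\wedge X$ and $[X,Z_0]\wedge X=0$ at generic points. Lift $Z_0$ locally and apply (J). ▷

## 7 The range of the $n$-Darboux lemma

We first show that $(D_2)$ fails already for $p=1$. On $\mathbf K^4$, with coordinates $(w,t,x,y)$, put
$$e=txy,\qquad U=w+tx^2,\qquad L=U+we,$$
$$N=U+3we+w^2(3ty^2-w),\qquad S=U(U-3ty^2)+e^3 .$$
Since $3e^2-U(3ty^2-w)=w(U-3ty^2)$, expansion gives
$$L^3-U^2N=w^3S .\tag{10}$$

The germs $w,U,L,N$ have non-zero differentials, so they are prime. They are pairwise non-associate: use $U\equiv L\equiv N\equiv tx^2 \pmod w$, the relation $L-U=we$, and the fact that $N=U-w^3$ and $L=U$ on $y=0$. The germ $S$ has order 2 and is not divisible by $w$.

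Let $\varphi=U^2N/L^3$. By (10), the polynomial form $L^4d\varphi$ is divisible by $w^2U$. On the $w$-axis $\varphi=1-w^2$, so the quotient restricts there to $-2w^2dw$.

Let $\omega$ be this quotient, divided by the greatest common divisor of its coefficients. It is an integrable 1-form with non-zero 2-jet. Its zero set $\operatorname{Sing}\omega$ has codimension at least 2, and $\omega\ne0$ on the punctured $w$-axis near the origin.

The next lemma adapts the extension of first integrals from transversal sections, as in [CM].

**Lemma 4.** *Suppose $\omega=u\,\Phi^*\omega_0$, where $u$ is a unit, $\Phi:(\mathbf C^4,0)\to(\mathbf C^d,0)$ is analytic and $\omega_0$ is integrable. Then there are analytic germs $a,L_0,U_0,N_0,S_0$ on $\mathbf C^d$ such that*
$$L_0^3-U_0^2N_0=a^3S_0 ,$$
*and $a,L_0,U_0,N_0$ pull back to unit multiples of $w,L,U,N$ respectively.*

*Proof.* The map $\tilde\Phi(\xi,c)=\Phi(\xi)+c$ on $\mathbf C^4\times\mathbf C^d$ is a submersion. The form $\tilde\omega=\tilde\Phi^*\omega_0$ restricts to $\omega/u$ on $\{c=0\}$.

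Near a point of $\{c=0\}\setminus\operatorname{Sing}\omega$, the foliation of $\tilde\omega$ is regular and transversal to $\{c=0\}$. So $\varphi$ extends uniquely to a meromorphic first integral $\tilde\varphi$ of $\tilde\omega$ on a neighbourhood of $\{c=0\}\setminus\operatorname{Sing}\omega$.

For small $r$, this neighbourhood contains the circle $|w|=r$ of the $w$-axis. It also contains the whole disc $|w|\le r$ over $c=0$ and generic small $(t,x,y)$, because $\dim\operatorname{Sing}\omega\le2$. So it contains a Hartogs figure, and by Levi's extension theorem $\tilde\varphi$ is meromorphic near the origin.

The function $\tilde\varphi$ is constant on the fibres of $\tilde\Phi$. Hence $\varphi=\varphi_0\circ\Phi$, where $\varphi_0=A_0/C_0$ is a meromorphic first integral of $\omega_0$ and $A_0,C_0$ are coprime.

Outside $\operatorname{Sing}\omega$, the map $\Phi$ takes values in regular points of $\omega_0$ and is transversal to the leaves. Near a regular point, $\varphi_0$ is a meromorphic function of a submersive first integral. So at most one prime factor of $A_0C_0(C_0-A_0)$ vanishes at such a point, and it is a reduced equation of the leaf.

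Since $\operatorname{Sing}\omega$ has codimension at least 2, these prime factors pull back to squarefree, pairwise coprime non-units. In particular $A_0$, $C_0$ and $C_0-A_0$ pull back to unit multiples of $U^2N$, $L^3$ and $w^3S$, and multiplicities of prime factors are preserved.

It follows that $A_0=U_0^2N_0$ and $C_0=L_0^3$, with pull-backs as stated. Let $a$ be the prime factor of $C_0-A_0$ whose pull-back is divisible by $w$. It has multiplicity 3, so $((a\circ\Phi)/w)^3$ divides $S$. As $S$ has order 2, $(a\circ\Phi)/w$ is a unit. ▷

**Theorem 5.** *The polynomial integrable 1-form $\omega$ on $\mathbf K^4$ has non-zero 2-jet, but it is not a unit times an analytic pull-back of an integrable 1-form in dimension 3. Hence the conjecture of Dufour and Zhitomirskii is false for real and complex analytic germs.*

*Proof.* We may complexify. We show that any map $\Phi$ as in lemma 4 is an immersion.

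The germ $a$ has non-zero differential, so $\mathcal A=\mathcal O_{\mathbf C^d,0}/(a)$ is factorial. The map $\Phi$ induces a local homomorphism $\mathcal A\to\mathbf C\{t,x,y\}$. It sends each of $L_0,U_0,N_0$ to a unit times $tx^2$.

So the exponents $i,j,l$ of any prime of $\mathcal A$ in $L_0,U_0,N_0$ are at most 2. They satisfy $3i=2j+l$, and this forces $i=j$. After multiplying $U_0$ and $N_0$ by units, we may therefore write $L_0=U_0+ae_0$. The relation of lemma 4 becomes
$$U_0^2\,(U_0+3ae_0-N_0)+3a^2U_0e_0^2+a^3e_0^3=a^3S_0 .$$
Hence $a^2$ divides the expression in brackets, and $U_0$ divides $e_0^2$ in $\mathcal A$. Write $U_0=\tau\xi^2$ in $\mathcal A$, with $\tau$ squarefree. Then $e_0=\tau\xi\eta$ for some $\eta\in\mathcal A$.

Let $L_0\circ\Phi=u_1L$, $U_0\circ\Phi=u_2U$ and $a\circ\Phi=u_3w$, with units $u_i$. Then
$$(u_1-u_2)U+u_1we=u_3w\,(e_0\circ\Phi).$$
So $w$ divides $u_1-u_2$. Modulo $w$, the function $e_0\circ\Phi$ is therefore a unit times $tx(y+\varepsilon x)$, for some germ $\varepsilon$.

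Denote images in $\mathbf C\{t,x,y\}$ by primes, and equality up to a unit by $\sim$. We have shown that
$$\tau'\xi'^2\sim tx^2,\qquad\tau'\xi'\eta'\sim tx\,(y+\varepsilon x).$$
If $\xi'$ were a unit, $tx^2$ would divide $tx(y+\varepsilon x)$, which is impossible. Hence
$$\xi'\sim x,\qquad\tau'\sim t,\qquad\eta'\sim y+\varepsilon x .$$
So $a$ and any lifts of $\tau,\xi,\eta$ pull back to four functions with independent differentials at the origin. Thus $d\ge4$. ▷

The other orders are settled by a different example.

**Theorem 6.** *Let $2\le q<n$. There is a homogeneous polynomial $n$-Poisson structure of order $q$ that is not a pull-back from dimension $p+q$ or less.*

*Proof.* First let $n=q+1$, and put $k=q+2\ge4$. On $\mathbf K^m=\mathbf K^k\oplus\Lambda^2\mathbf K^k$, with points $(x,z)$, consider the commuting fields
$$X_i=(0,\ x\wedge e_i),\qquad i=1,\dots,k,$$
where $e_1,\dots,e_k$ is the standard basis. They satisfy $\sum x_iX_i=0$. Hence
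$$P=x_k^{-1}X_1\wedge\dots\wedge X_{k-1}=\pm\,x_i^{-1}X_1\wedge\dots\wedge\widehat{X_i}\wedge\dots\wedge X_k$$
is a polynomial $n$-Poisson structure, homogeneous of degree $q$. It is non-zero wherever $x\ne0$. Here $p+q=m-1$.

Complexify. The Koszul complex $(\Lambda^\bullet\mathbf C^k,\ x\wedge\cdot)$ is exact at each point $x\neq0$. Over the ring of germs it is exact in degrees less than $k$. For $x\ne0$ the map $(\xi,\eta)\mapsto(\xi,x\wedge\eta)$ identifies the normal space to the leaves with
$$\{(\xi,\gamma)\in\mathbf C^k\oplus\Lambda^3\mathbf C^k:\ x\wedge\gamma=0\}.$$

Two facts follow.

- Every holomorphic section of the normal bundle over $\{x\neq0\}$ is the class of a vector field holomorphic at the origin. Indeed, $(\xi,\gamma)$ extends by Hartogs' theorem, and exactness in degree $3<k$ gives $\gamma=x\wedge\eta$.
- Every vector field tangent to the leaves vanishes at the origin, by exactness in degree 2.

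Suppose that the dual form is $u\,\Phi^*\omega_0$, with $\Phi=(\Phi_1,\dots,\Phi_d)$. Over $\{x\ne0\}$, the differential $d\Phi$ identifies the normal bundle with the pull-back of the normal bundle of $\omega_0$. By the first fact, the $d$ coordinate fields of the target correspond to the classes of holomorphic fields $Y_1,\dots,Y_d$.

For any constant field $Y$, the field $Y-\sum_lY(\Phi_l)\,Y_l$ is then tangent to the leaves. By the second fact it vanishes at the origin. So $d\Phi(0)$ is injective, and $d\ge m>p+q$.

For $n>q+1$, multiply $P$ by the coordinate fields of $n-q-1$ new variables. This changes neither $p$ nor the dual form. A pull-back representation of the new structure would restrict to one of $P$. ▷

**Corollary 2.** *Let $n\ge3$. The statement $(D_q)$ holds for $n$-Poisson structures in all dimensions iff $q\le1$ or $q\ge n$.*

*Proof.* For $q\ge n$ we have $p+q\geq m$, and $\Phi$ may be the identity. The other cases are theorems 3 and 6. ▷

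Finally, analyticity cannot be dropped from theorem 3.

**Example 1.** Consider Moussu's form [Mo] on $\mathbf R^4$,
$$\omega=dg+\chi(g)\,d\vartheta,\qquad g=x_1^2+x_2^2-x_3^2-x_4^2 .$$
Here $\vartheta$ is the polar angle in the $(x_1,x_2)$-plane, and $\chi$ is smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. This form is smooth and integrable, with linear part $dg$.

Suppose $\omega=u\,\Phi^*\omega_0$, with a smooth map $\Phi$ to $\mathbf R^2$. If $\omega_0(0)=0$, the linear part of $\omega$ has rank at most 2, whereas $dg$ has rank 4. If $\omega_0(0)\ne0$, then $\omega$ is a multiple of $dH$ for a smooth first integral $H$. In the plane $x_3=x_4=0$ all leaves spiral into the origin, so $H$ is constant there. But $\omega$ does not restrict to zero on that plane. Both cases are impossible.

**Remark 2.** Theorems 3 and 4 describe all the structures in question, but they do not decide when two of them are isomorphic. We have not treated divergent formal structures. We also do not determine, for each fixed $p$, the orders $q$ for which $(D_q)$ holds.
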